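# Fractional Nonlinear Schrödinger Equation: Memory Removes Critical Collapse and Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the space-time fractional nonlinear Schrödinger equation (FNLSE) in $d$ dimensions, with a Jumarie (Caputo) time derivative of order $0<\alpha<1$, Riesz dispersion of order $0<\beta\le2$, and nonlinearity $q|u|^au$. For every $a\le2\beta/d$ and either sign of $q$, we prove that each initial state of finite mass has a unique global solution, and that this solution tends to zero. In particular, the focusing cubic equation in the plane and the focusing quintic equation on the line never collapse, however large the mass and however close $\alpha$ is to one. No soliton of finite mass exists. In an explicit parameter range, which contains these two equations for all $\alpha<1$, we also find the exact decay rate and a universal self-similar Mittag-Leffler profile for integrable data of any size. The proofs rest on a continuity equation with a loss term, which we show controls the concentration of the wave.

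## I. Introduction

A focusing nonlinearity can hold a wave together as a soliton or drive it to collapse. For the ordinary Schrödinger equation, collapse first appears at the mass-critical power [1,2]. It survives fractional dispersion [3] and weak linear damping [4], while sufficiently strong dissipative terms suppress it [5,6]. This paper asks what memory does to solitons and to collapse. The model is

$$
i\mathcal D_t^\alpha u=(-\Delta)^{\beta/2}u+q|u|^au,\qquad u(0)=u_0,\qquad x\in\mathbb R^d, \tag{1}
$$

where $q$ is real and $q<0$ is focusing. It combines Laskin's dispersion [7] with the time derivative of Achar, Yale and Hanneken [8]. The model with $i^\alpha$ in place of $i$ [9,10] is different and is not treated here.

Nattagh Najafi and Foroughirad [11] studied the one-dimensional FNLSE with Jumarie derivatives. They proposed a conservative continuity equation, stable solitons and self-similar solutions. Their derivations use Leibniz and chain rules that are known to fail for $\alpha<1$ [12–14], so they leave the actual behavior of localized waves undecided.

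Rigorous work on Eq. (1) includes local well-posedness by Su, Zhao and Li [15], a well-posedness theory for more general dispersion by Yang and Zhou [16], and maximal regularity with local applications by Chorfi, Et-tahri, Maniar and Yamamoto [17]. The closest result is that of He, Deng and Zhang [18]. They show that the mass never exceeds its initial value. For $\beta>d$ they obtain global solutions for small data, and for large data under a defocusing hypothesis. To our knowledge, critical focusing collapse and the long-time behavior of large solutions have remained open.

We settle the first question, and determine the limit of every finite-mass solution up to the critical power.

## II. Aims and Findings

Throughout, $d\ge1$, $0<\alpha<1$, $0<\beta\le2$, $q\in\mathbb R$ and $0<a\le2\beta/d$. We write $\|\cdot\|$ for the $L^2$ norm and call $\|u\|^2$ the mass. Solutions are defined in Sec. III C. The findings are as follows.

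- **Theorem 1 (no collapse, Sec. V).** *For every $u_0\in L^2(\mathbb R^d)$, Eq. (1) has a unique solution on $[0,\infty)$. It is bounded in $H^{\beta/2}$ on $[t_0,\infty)$ for each $t_0>0$.*

- **Theorem 2 (no solitons, Sec. VI).** *Every such solution satisfies $\|u(t)\|_{H^{\beta/2}}\to0$ as $t\to\infty$.*

- **Theorem 3 (self-similar profile, Sec. VII).** *Assume also that*
$$
d\le\beta,\qquad a>\frac\beta d,\qquad \alpha\Big(1+\frac1a-\frac d{2\beta}\Big)<1. \tag{2}
$$
*Let $u_0\in L^1\cap L^2$ and $m=\int u_0\,dx$. Let $Z$ have Fourier transform $E_\alpha(-i|\xi|^\beta)$, where $E_\alpha$ is the Mittag-Leffler function. Then*
$$
t^{\frac{\alpha d}{2\beta}}\,\big\|u(t)-m\,t^{-\alpha d/\beta}Z(\cdot/t^{\alpha/\beta})\big\|\to0. \tag{3}
$$
*In particular, $t^{\alpha d/\beta}\|u(t)\|^2\to|m|^2\|Z\|^2$.*

At the critical power $a=2\beta/d$, the last condition in (2) is just $\alpha<1$.

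The soliton plots of Ref. [11] use $d=1$, $\beta=2\alpha$, $a=2$ and $\alpha>1/2$. For these values of $d,\beta,a$, Theorems 1 and 2 apply whenever $1/2\le\alpha<1$. Theorem 3 applies for $1/2\le\alpha<5/6$, and gives a mass proportional to $t^{-1/2}$ when $m\ne0$.

Below the critical power, Theorem 1 follows quickly from the mass bound. Its main content is the critical case.

## III. Definitions and Methods

### A. Fractional derivatives

Let $g_\nu(t)=t^{\nu-1}/\Gamma(\nu)$. The Riemann–Liouville integral and the Jumarie derivative are

$$
\mathcal J^\nu f(t)=\int_0^tg_\nu(t-s)f(s)\,ds,\qquad
\mathcal D_t^\alpha u=\frac d{dt}\mathcal J^{1-\alpha}(u-u_0). \tag{4}
$$

We always set $u(t)=u_0$ for $t<0$. For $C^1$ functions, integration by parts gives the Marchaud form

$$
\mathcal D_t^\alpha u(t)=c_\alpha\int_0^\infty\frac{u(t)-u(t-\tau)}{\tau^{1+\alpha}}\,d\tau,\qquad c_\alpha=\frac\alpha{\Gamma(1-\alpha)}. \tag{5}
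$$

Reference [11] writes the dispersion as $p\mathcal D_x^\beta u$, with a one-sided derivative. For $\beta=2$ its equation is exactly Eq. (1), after rescaling $x$ and, if needed, conjugating $u$ and reversing the sign of $q$.

For $\beta<2$ we use the symmetric Riesz derivative, for the following reason. On the whole line the one-sided derivative has symbol $(i\xi)^\beta$, so linear modes evolve by $E_\alpha(z)$ with $z=-ip(i\xi)^\beta t^\alpha$. For one sign of $\xi$ we have $|\arg z|=|\beta-1|\pi/2$. If $|\beta-1|<\alpha$, these modes grow like $\exp(c|\xi|^{\beta/\alpha}t)$ [19, Thm. 1.3], and the linear problem is ill-posed in every Sobolev space. For $\beta=2\alpha$ this happens throughout $1/3<\alpha<1$.

### B. Notation

Put $A=(-\Delta)^{\beta/2}$, $F(u)=|u|^au$, and

$$
\gamma=\frac d{2\beta},\qquad\theta=a\gamma\le1,\qquad\ell=a+2,\qquad\sigma=\frac\theta\ell<\frac12. \tag{6}
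$$

The critical case is $\theta=1$. We write $\|\cdot\|_r$ for the $L^r$ norm, $\langle v,w\rangle=\int v\bar w$, and $[v]_\nu=\|A^\nu v\|$. Sobolev's inequality and its dual give

$$
\|v\|_\ell\le C_S[v]_\sigma,\qquad[F(v)]_{-\sigma}\le C_S\|v\|_\ell^{a+1}. \tag{7}
$$

The projections $P_{\le\Lambda}$ and $P_{>\Lambda}$ restrict the Fourier transform to $|\xi|^\beta\le\Lambda$ and $|\xi|^\beta>\Lambda$. Finally,

$$
W(t)=\|u(t)\|_\ell,\qquad\mathcal M[h](t)=\sup_{0<r\le t}\frac1r\int_{t-r}^th(s)\,ds .
$$

### C. Mittag-Leffler propagators

Let $E_{\alpha,\nu}(z)=\sum_{k\ge0}z^k/\Gamma(\alpha k+\nu)$ and $E_\alpha=E_{\alpha,1}$. The ray $-i\mathbb R_+$ lies outside the sector $|\arg z|\le\alpha\pi/2$. The standard asymptotic expansion [19, Thm. 1.4] therefore gives

$$
|E_\alpha(-iz)|\le\frac C{1+z},\qquad|E_{\alpha,\alpha}(-iz)|\le\frac C{(1+z)^2},\qquad z\ge0. \tag{8}
$$

Define $S(t)=E_\alpha(-it^\alpha A)$ and $R(t)=t^{\alpha-1}E_{\alpha,\alpha}(-it^\alpha A)$. A *solution* on $[0,T)$ is a function $u\in C([0,T);L^2)\cap C((0,T);L^\ell)$ such that $t^{\alpha\sigma}W(t)\to0$ as $t\to0$ and

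$$
u(t)=S(t)u_0+w(t),\qquad w(t)=-iq\int_0^tR(t-s)F(u(s))\,ds. \tag{9}
$$

Appendix A shows that each $u_0\in L^2$ has a unique maximal solution, and that a solution extends past a finite time $T$ if $W$ is bounded near $T$. It also shows that $u\in C((0,T);H^{\beta/2})$ and

$$
u=u_0+\mathcal J^\alpha f,\qquad f=-i\big(Au+qF(u)\big)\in C((0,T);H^{-\beta/2}). \tag{10}
$$

**Lemma 1.** *For $\Lambda>0$ and $0\le\nu<1-\sigma$,*

$$
[P_{>\Lambda}w(t)]_\nu\le C\Lambda^{\nu+\sigma-1}\mathcal M[W^{a+1}](t). \tag{11}
$$

*Proof.* By (8), the norm of $A^{\nu+\sigma}P_{>\Lambda}R(\tau)$ on $L^2$ is at most

$$
k(\tau)=C\tau^{\alpha-1}\min\{\tau^{-\alpha(\nu+\sigma)},\ \Lambda^{\nu+\sigma-2}\tau^{-2\alpha}\}.
$$

This function is decreasing, and its integral is $C\Lambda^{\nu+\sigma-1}$. For decreasing $k$ and $h\ge0$ one has $\int_0^tk(\tau)h(t-\tau)\,d\tau\le\|k\|_{L^1}\mathcal M[h](t)$. Now use (7). ∎

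Splitting $u$ at frequency $\Lambda$, we obtain

$$
W(t)\le C_S[P_{\le\Lambda}u(t)]_\sigma+C_S[S(t)u_0]_\sigma+C\Lambda^{2\sigma-1}\mathcal M[W^{a+1}](t). \tag{12}
$$

## IV. The Continuity Equation

### A. Loss of mass

For smooth functions, Eq. (5) gives the known substitute for the Leibniz rule [20,21]:

$$
2\,\mathrm{Re}(\bar u\,\mathcal D_t^\alpha u)=\mathcal D_t^\alpha|u|^2+c_\alpha\int_0^\infty\frac{|u(t)-u(t-\tau)|^2}{\tau^{1+\alpha}}\,d\tau. \tag{13}
$$

Smooth solutions of Eq. (1) thus obey

$$
\mathcal D_t^\alpha|u|^2-2\,\mathrm{Im}(\bar uAu)=-c_\alpha\int_0^\infty\frac{|u(t)-u(t-\tau)|^2}{\tau^{1+\alpha}}\,d\tau. \tag{14}
$$

For $\beta=2$ the second term is the divergence of the current $2\,\mathrm{Im}(\bar u\nabla u)$. The right side is absent from the continuity equation of Ref. [11]. Its size is measured by the *loss rate*

$$
\mathcal L(t)=c_\alpha\int_0^\infty\frac{\|u(t)-u(t-\tau)\|^2}{\tau^{1+\alpha}}\,d\tau. \tag{15}
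$$

Appendix B proves that every solution satisfies the exact mass law

$$
\|u(t)\|^2+\mathcal J^\alpha\mathcal L(t)=\|u_0\|^2. \tag{16}
$$

Any change of the wave, even a rotation of its phase, therefore costs mass. Equation (16) does not say that the mass is monotone, because $\mathcal J^\alpha\mathcal L$ need not increase.

### B. A barrier principle

**Lemma 2.** *Let $\phi(s)=cs^{-b}$ with $c>0$ and $0<b<1-\alpha$. Suppose that $\|u(s)\|\le\phi(s)$ on $(0,t]$, with equality at $s=t$. Then*

$$
\mathrm{Re}\langle u_0,u(t)\rangle\ge\frac{\Gamma(1-\alpha)\Gamma(1-b)}{\Gamma(1-\alpha-b)}\,\phi(t)^2>0. \tag{17}
$$

*Proof.* If $u=u_0+\mathcal J^\alpha f$, with $f=0$ at negative times, then [22, Sec. 6.1]

$$
c_\alpha\int_h^\infty\frac{u(t)-u(t-\tau)}{\tau^{1+\alpha}}\,d\tau
=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{s^\alpha-(s-1)_+^\alpha}{s}\,f(t-hs)\,ds .
$$

The kernel on the right is positive, has integral one, and is $O(s^{\alpha-2})$ at infinity. By (10), the left side tends to $f(t)$ in $H^{-\beta/2}$ as $h\to0$.

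Pair with $u(t)$ and note that $\mathrm{Re}\langle f(t),u(t)\rangle=0$. For $\tau<t$,

$$
\mathrm{Re}\langle u(t)-u(t-\tau),u(t)\rangle\ge\phi(t)\big(\phi(t)-\phi(t-\tau)\big).
$$

For $\tau>t$ the same quantity equals $\phi(t)^2-\mathrm{Re}\langle u_0,u(t)\rangle$. Hence

$$
g_{1-\alpha}(t)\,\mathrm{Re}\langle u_0,u(t)\rangle\ge\phi(t)\Big(g_{1-\alpha}(t)\phi(t)+c_\alpha\int_0^t\frac{\phi(t)-\phi(t-\tau)}{\tau^{1+\alpha}}\,d\tau\Big).
$$

The bracket is the Riemann–Liouville derivative of $\phi$, which equals $t^{-\alpha}\phi(t)\,\Gamma(1-b)/\Gamma(1-\alpha-b)$. ∎

## V. Absence of Collapse

A concentrated wave either changes quickly, and then loses mass, or is nearly static. The second case is excluded because the static equation has no nonzero solution in $H^{\beta/2}$. Pairing a weighted dissipation integral with a Liouville theorem is a strategy familiar from the heat equation [23]. Here it must be carried out without a monotone functional.

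### A. A continuation criterion

**Lemma 3.** *Let $u$ be a solution on $[0,T)$, with $T\le\infty$. Assume that $\theta<1$, or that $u([0,T))$ is relatively compact in $L^2$. Then $W$ and $[u]_\nu$ are bounded on $[t_0,T)$ for all $t_0\in(0,T)$ and $0\le\nu<1-\sigma$.*

*Proof.* Put $\eta(\Lambda)=\sup_t\Lambda^{-\sigma}[P_{\le\Lambda}u(t)]_\sigma$. By (16), $\eta\le\|u_0\|$. In the compact case $\eta(\Lambda)\to0$ as $\Lambda\to\infty$, since the contractions $\Lambda^{-\sigma}A^\sigma P_{\le\Lambda}$ tend strongly to zero.

Let $Q=\max_{[t_0,T']}W$ for $T'<T$. The function $W^{a+1}$ is integrable near $0$ and bounded near $t_0$. So (12) gives

$$
Q\le C\big(1+\eta(\Lambda)\Lambda^\sigma+\Lambda^{2\sigma-1}(1+Q^{a+1})\big),
$$

with $C$ independent of $T'$ and $\Lambda$.

Suppose that $Q\to\infty$ as $T'\to T$, and choose $\Lambda^{1-2\sigma}=2CQ^a$. Then $\Lambda^\sigma$ is proportional to $Q^{a\sigma/(1-2\sigma)}$. This exponent is less than one if $\theta<1$, and equals one if $\theta=1$. Under either hypothesis we get $Q\le Q/2+o(Q)$, a contradiction.

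Thus $W$ is bounded. The bound on $[u]_\nu$ follows from (8), (16) and Lemma 1 with $\Lambda=1$. ∎

This gives global existence for $\theta<1$.

### B. Slowly changing waves are small

Fix $\rho=a+3/2$, so that $a+1<\rho<\ell$, and put

$$
H(t)=\big(\mathcal M[W^\rho](t)\big)^{1/\rho}.
$$

**Lemma 4.** *For all $M,K,\varepsilon>0$ there is $\delta>0$ with the following property. For every solution with $\|u_0\|\le M$, and every time $t\ge1$ at which it exists,*

$$
H(t)\le K\ \text{ and }\ \mathcal L(t)\le\delta\quad\Longrightarrow\quad W(t)\le\varepsilon .
$$

*Proof.* Otherwise there are solutions $u_n$ and times $t_n\ge1$ with $\|u_n(0)\|\le M$, $H_n(t_n)\le K$, $\mathcal L_n(t_n)\to0$ and $W_n(t_n)>\varepsilon$. Put $v_n=u_n(t_n)$ and $U_n(s)=u_n(t_n+s)$ for $s\le0$.

**Step 1. A nonzero limit.** Hölder's inequality gives $\mathcal M[W^{a+1}]\le H^{a+1}$. By (8), (16) and Lemma 1 with $\Lambda=1$ and $\nu=1/2$, the sequence $v_n$ is bounded in $H^{\beta/2}$.

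We use Lions' non-vanishing argument [24]. Summing Sobolev's inequality over the unit lattice cubes $B$ gives

$$
\varepsilon^\ell<\|v_n\|_\ell^\ell\le C\sup_B\|v_n\|_{L^\ell(B)}^a\,\|v_n\|_{H^{\beta/2}}^2 .
$$

The embedding $H^{\beta/2}(B)\subset L^\ell(B)$ is compact because $\sigma<1/2$. After translating in $x$ and passing to a subsequence, $v_n$ converges to some $v\ne0$, weakly in $H^{\beta/2}$ and strongly in $L^\ell_{\rm loc}$.

**Step 2. Convergence of the history.** The condition $\mathcal L_n(t_n)\to0$ reads

$$
\int_{-\infty}^0\|U_n(s)-v_n\|^2\,|s|^{-1-\alpha}\,ds\to0. \tag{18}
$$

So $U_n\to v$ in $L^2((-1,0)\times B)$ for every cube $B$. Also $\int_{-1}^0\|U_n\|_\ell^\rho\,ds\le K^\rho$, so $U_n$ is bounded in $L^\rho((-1,0)\times B)$. Since $\rho>a+1$, Vitali's theorem gives $F(U_n)\to F(v)$ in $L^1((-1,0)\times B)$.

**Step 3. The limit is static.** Take $\varphi\in C_c^\infty(\mathbb R^d)$ and a real $\psi\in C_c^\infty(-1,0)$ with integral one. Put

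$$
\tilde\psi(s)=c_\alpha\int_0^\infty\frac{\psi(s)-\psi(s+\tau)}{\tau^{1+\alpha}}\,d\tau .
$$

Then $\tilde\psi=0$ for $s\ge0$, and $|\tilde\psi(s)|\le C(1+|s|)^{-1-\alpha}$. By Fubini's theorem, $\int\tilde\psi=0$. Testing (10) and integrating by parts in time gives

$$
\int\psi\,\big(\langle U_n,A\varphi\rangle+q\langle F(U_n),\varphi\rangle\big)\,ds
=i\int\tilde\psi\,\langle U_n-u_n(0),\varphi\rangle\,ds .
$$

Because $\int\tilde\psi=0$, we may replace $u_n(0)$ by $v_n$. The right side then tends to zero, by (18) and the Cauchy–Schwarz inequality. The left side tends to $\langle v,A\varphi\rangle+q\langle F(v),\varphi\rangle$.

Hence $Av+qF(v)=0$. Appendix C shows that this forces $v=0$, a contradiction. ∎

### C. A scale-invariant bound

For the rest of Sec. V let $\theta=1$. The scaling

$$
u(t,x)\mapsto\lambda^{-\gamma}u(\lambda^{-1/\alpha}t,\lambda^{-1/\beta}x)
$$

preserves Eq. (1) and the mass. It moves the time $t$ to $\lambda^{1/\alpha}t$, and divides each of $W^\ell$, $H^\ell$ and $\mathcal L$ by $\lambda$.

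Take $\delta$ from Lemma 4 with $M=\|u_0\|$ and $K=1$. At a time $t$ with $\mathcal L(t)<\infty$, choose $\lambda=H(t)^\ell+\mathcal L(t)/\delta+t^{-\alpha}$. The rescaled solution meets the hypotheses of the lemma. Therefore

$$
W(t)^\ell\le\varepsilon^\ell\big(H(t)^\ell+\delta^{-1}\mathcal L(t)+t^{-\alpha}\big), \tag{19}
$$

which is also trivially true if $\mathcal L(t)=\infty$.

By Muckenhoupt's theorem [25], the Hardy–Littlewood maximal operator is bounded on $L^r(\mathbb R,|t-s|^{\alpha-1}ds)$ for every $r>1$. By translation invariance its norm does not depend on $t$. Apply this with $r=\ell/\rho$ to $W^\rho\mathbf 1_{(0,t)}$, to get

$$
\mathcal J^\alpha[H^\ell](t)\le C\,\mathcal J^\alpha[W^\ell](t).
$$

The right side is finite, since $W(s)^\ell=O(s^{-\alpha})$ near zero. Now apply $\mathcal J^\alpha$ to (19), fix $\varepsilon$ with $C\varepsilon^\ell\le1/2$, and use (16) and $\mathcal J^\alpha g_{1-\alpha}=1$. We obtain the central estimate

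$$
\int_0^t(t-s)^{\alpha-1}\|u(s)\|_{a+2}^{a+2}\,ds\le C(\|u_0\|), \tag{20}
$$

valid for as long as the solution exists.

### D. Global existence at the critical power

Suppose that the maximal time $T$ is finite. We show that $u(t)$ converges in $L^2$ as $t\uparrow T$.

**Step 1. The recent part of the Duhamel integral.** For $0<h<T$ and $T-h<t\le T$, let

$$
u^h(t)=S(t)u_0-iq\int_0^{T-h}R(t-s)F(u(s))\,ds .
$$

This function is continuous in $L^2$ up to $t=T$.

Let $\|\varphi\|=1$ and $\varphi_\tau=E_{\alpha,\alpha}(i\tau^\alpha A)\varphi$. Since $\sigma\ell=1$, Eqs. (7), (8) and interpolation give $\|\varphi_\tau\|_\ell^\ell\le C[\varphi_\tau]_{1/2}^2$. By Plancherel's theorem,

$$
\int_0^\infty\tau^{\alpha-1}\|\varphi_\tau\|_\ell^\ell\,d\tau\le C\sup_{\lambda>0}\int_0^\infty\frac{\lambda\tau^{\alpha-1}\,d\tau}{(1+\lambda\tau^\alpha)^4}\le C .
$$

Pair $u-u^h$ with $\varphi$ and use Hölder's inequality for the measure $(t-s)^{\alpha-1}ds$. For $T-h<t<T$ this gives

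$$
\|u(t)-u^h(t)\|\le C\Big(\int_{T-h}^t(t-s)^{\alpha-1}W(s)^\ell\,ds\Big)^{1-1/\ell}. \tag{21}
$$

**Step 2. Convergence on average.** Let $\mathrm{Av}_r$ denote the average over $t\in(T-r,T)$. For $s<T$,

$$
\mathrm{Av}_r\,(t-s)_+^{\alpha-1}\le C(T-s)^{\alpha-1}, \tag{22}
$$

where the kernel is zero for $t\le s$. Indeed, if $T-s\ge2r$ then $t-s\ge(T-s)/2$. Otherwise the average is at most $(T-s)^\alpha/(\alpha r)$. Moreover, the left side of (22) tends to $(T-s)^{\alpha-1}$ as $r\to0$.

By (20) and Fatou's lemma,

$$
\omega(h)=\int_{T-h}^T(T-s)^{\alpha-1}W(s)^\ell\,ds
$$

is finite, so it tends to zero with $h$. Equations (21), (22) and Jensen's inequality give

$$
\limsup_{r\to0}\mathrm{Av}_r\|u(t)-u^h(T)\|\le C\omega(h)^{1-1/\ell}.
$$

Thus $u^h(T)$ is Cauchy as $h\to0$. Its limit $u_*$ satisfies $\mathrm{Av}_r\|u(t)-u_*\|\to0$.

**Step 3. Weak convergence.** If $\hat\varphi$ has compact support, then (7), (8), (20) and Hölder's inequality give

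$$
|\langle u(t)-u^h(t),\varphi\rangle|\le C_\varphi\int_{T-h}^t(t-s)^{\alpha-1}W^{a+1}\,ds\le C_\varphi h^{\alpha/\ell}.
$$

So $\langle u(t),\varphi\rangle$ has a limit as $t\uparrow T$. By Step 2 this limit is $\langle u_*,\varphi\rangle$. Since the mass is bounded, $u(t)\rightharpoonup u_*$ in $L^2$.

**Step 4. Strong convergence.** By (16) and Fatou's lemma,

$$
\mathcal J^\alpha\mathcal L(T)\le\liminf_{t\uparrow T}\mathcal J^\alpha\mathcal L(t)\le\|u_0\|^2 .
$$

Average (16) over $(T-r,T)$ and let $r\to0$. Step 2 and dominated convergence, justified by (22), give

$$
\|u_*\|^2=\|u_0\|^2-\mathcal J^\alpha\mathcal L(T).
$$

These two relations and (16) show that $\limsup_{t\uparrow T}\|u(t)\|\le\|u_*\|$. Together with Step 3, this gives $u(t)\to u_*$ in $L^2$.

The orbit is therefore relatively compact. Lemma 3 bounds $W$ near $T$, so the solution extends past $T$. This contradiction proves global existence. The uniform bound in Theorem 1 is completed in the next section.

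## VI. Decay of Every Localized Wave

We first show that, for each $\varepsilon>0$,

$$
\big|\{s\in[1,t]:W(s)>\varepsilon\}\big|\le C_\varepsilon t^{1-\alpha}. \tag{23}
$$

If $\theta=1$, this follows from (20), because $(t-s)^{\alpha-1}\ge t^{\alpha-1}$. If $\theta<1$, Lemma 3 shows that $H$ is bounded on $[1,\infty)$. By Lemma 4, $W(s)>\varepsilon$ then implies $\mathcal L(s)>\delta$. Equation (16) gives $\int_0^t\mathcal L\le Ct^{1-\alpha}$, and (23) follows.

Approximating $u_0$ in $L^2$ by test functions gives $|\langle u_0,u(s)\rangle|\le\varepsilon+C_\varepsilon W(s)$ for every $\varepsilon>0$. By (23), the uniformly bounded functions $s\mapsto\langle u_0,u(ts)\rangle$ tend to zero in measure on $(0,1)$ as $t\to\infty$.

The memory of the initial state turns this weak decay into strong decay. Keeping only $\tau>s$ in (15) gives

$$
\mathcal L(s)\ge g_{1-\alpha}(s)\|u(s)-u_0\|^2\ge g_{1-\alpha}(s)\big(\|u_0\|^2-2|\langle u_0,u(s)\rangle|\big).
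$$

Insert this in (16). Since $\mathcal J^\alpha g_{1-\alpha}=1$, the initial mass cancels exactly, and

$$
\|u(t)\|^2\le\frac{2\sin\pi\alpha}\pi\int_0^1(1-s)^{\alpha-1}s^{-\alpha}\,|\langle u_0,u(ts)\rangle|\,ds .
$$

The right side tends to zero by dominated convergence.

The whole orbit is now relatively compact in $L^2$. Lemma 3 bounds $[u]_\nu$ on $[t_0,\infty)$ for some $\nu>1/2$. Interpolation with $\|u(t)\|\to0$ gives $\|u(t)\|_{H^{\beta/2}}\to0$. This completes Theorems 1 and 2. ∎

In particular, there are no nonzero standing waves, traveling waves or breathers of finite mass.

## VII. Self-Similar Asymptotics

Assume (2) and $u_0\in L^1\cap L^2$. Put $\gamma_c=(1-\theta)/a$. Then

$$
a>1,\qquad0\le\gamma_c<\gamma\le\tfrac12,\qquad\gamma+\sigma<1,\qquad\alpha\gamma_c<1-\alpha .
$$

For $\nu\in\{0,\sigma\}$, Plancherel's theorem and (8) give

$$
\|P_{\le\Lambda}v\|\le C\Lambda^\gamma\|v\|_1,\qquad
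[S(t)v]_\nu+t^{1-\alpha}[R(t)v]_\nu\le Ct^{-\alpha(\gamma+\nu)}\|v\|_1. \tag{24}
$$

For $\nu>\gamma$, the Cauchy–Schwarz inequality in $\xi$ gives $\|P_{>\Lambda}v\|_\infty\le C\Lambda^{\gamma-\nu}[P_{>\Lambda}v]_\nu$. Lemma 1 with $\gamma<\nu<1-\sigma$ then yields

$$
\|P_{>\Lambda}w(t)\|_\infty\le C\Lambda^{\gamma+\sigma-1}\mathcal M[W^{a+1}](t). \tag{25}
$$

The nonlinearity becomes perturbative once $\|u\|$ decays faster than $t^{-\alpha\gamma_c}$. We first reach such a rate by a barrier argument. Barriers are a standard tool for time-fractional diffusion, where they are applied to a coercive energy inequality [26,27]. Here Lemma 2 takes the place of that inequality.

### A. A first algebraic rate

We have $(a+1)\alpha(\gamma_c+\sigma)=\alpha(1+\gamma_c-\sigma)<1$. So we can choose $b$ and $\kappa$ with

$$
\alpha\gamma_c<b<\min\{\alpha\gamma,1-\alpha\},\qquad(a+1)(b+\alpha\sigma)<1,\qquad\kappa\gamma_c<1<\kappa\gamma .
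$$

For small $\delta$ and large $T$, define

$$
\phi(t)=\delta(T/t)^b,\qquad\Lambda(t)=\delta^\kappa(T/t)^\alpha,\qquad y(t)=2C_S\phi(t)\Lambda(t)^\sigma .
$$

For $t\ge T$ these satisfy

$$
\Lambda^\gamma\le\varepsilon\phi,\qquad\phi^a\Lambda^{\theta-1}\le\varepsilon,\qquad
\varepsilon=\max\{\delta^{\kappa\gamma-1},\delta^{a(1-\kappa\gamma_c)}\}. \tag{26}
$$

Note that $\varepsilon\to0$ as $\delta\to0$. Until the end of the contradiction argument below, constants do not depend on $\delta$ or $T$.

By Theorem 2, both $\|u\|$ and $W$ tend to zero. So for fixed $\delta$ and all large $T\ge2$,

$$
\|u\|<\phi\ \text{ on }(0,T],\qquad W<y\ \text{ on }[1,T],\qquad\int_0^1W^{a+1}\le\int_0^1y^{a+1}.
$$

Suppose that $\|u\|=\phi$ or $W=y$ occurs at a first time $t>T$. Since $y^{a+1}$ is a power integrable at zero, $\mathcal M[W^{a+1}](t)\le Cy(t)^{a+1}$. Equations (12), (24) and (26) give

$$
\frac{W(t)}{y(t)}\le\frac12+C\delta^{-1-\kappa\sigma}T^{-\alpha(\gamma+\sigma)}+C\varepsilon .
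$$

This is less than one if we take $\delta$ small and then $T$ large. Hence $\|u(t)\|=\phi(t)$, and Lemma 2 applies.

To contradict that lemma, write

$$
\langle u_0,u(t)\rangle=\langle P_{\le\Lambda}u_0,u(t)\rangle+\langle u_0,P_{>\Lambda}w(t)\rangle+\langle u_0,P_{>\Lambda}S(t)u_0\rangle .
$$

By (24)–(26), the first term has modulus at most $C\Lambda^\gamma\phi\le C\varepsilon\phi^2$. The second has modulus at most

$$
C\Lambda^{\gamma+\sigma-1}y^{a+1}\le C(\Lambda^\gamma\phi)(\phi^a\Lambda^{\theta-1})\le C\varepsilon^2\phi^2 .
$$

For the third, use $(1+z)^{-1}\le z^{-2b/\alpha}$, valid because $2b/\alpha<2\gamma\le1$. Its modulus is at most

$$
Ct^{-2b}\int|\hat u_0|^2|\xi|^{-2b\beta/\alpha}\,d\xi\le C\delta^{-2}T^{-2b}\phi^2 .
$$

The integral converges because $2b\beta/\alpha<d$ and $\hat u_0\in L^\infty\cap L^2$.

For $\delta$ small and then $T$ large, these bounds contradict (17). So neither barrier is reached, and

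$$
X(t):=\|u(t)\|+t^{\alpha\sigma}W(t)\le Ct^{-b},\qquad t\ge1. \tag{27}
$$

### B. The sharp rate and the profile

Suppose that (27) holds with some $b\in(\alpha\gamma_c,\alpha\gamma]$, and put $b'=b+a(b-\alpha\gamma_c)$. Interpolation between $L^2$ and $L^\ell$ gives

$$
\|F(u(s))\|_1\le\|u(s)\|^{2/a}W(s)^{\ell(a-1)/a}\le s^{-\alpha\gamma(a-1)}X(s)^{a+1}.
$$

This is integrable near zero, where $X$ is bounded. Split the integral in (9) at $t/2$. Use (24) on the earlier half, and (7) and (8) on the later half. For $\nu\in\{0,\sigma\}$ and $t\ge2$,

$$
\begin{aligned}
t^{\alpha\nu}[w(t)]_\nu
&\le Ct^{\alpha-1-\alpha\gamma}\int_0^{t/2}\|F(u(s))\|_1\,ds+Ct^{\alpha(1-\theta)}\max_{[t/2,t]}X^{a+1}\\
&\le Ct^{-b'}+Ct^{-\alpha\gamma-(1-\alpha)}\log t .
\end{aligned} \tag{28}
$$

With (24), this improves the exponent in (27) to $\min\{b',\alpha\gamma\}$. Since $b'-\alpha\gamma_c=(a+1)(b-\alpha\gamma_c)$, finitely many steps reach $b=\alpha\gamma$. One more use of (28) gives

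$$
t^{\alpha\gamma}\|u(t)-S(t)u_0\|\le C\big(t^{-\alpha(2\theta-1)}+t^{-(1-\alpha)}\log t\big).
$$

This tends to zero because $\theta>1/2$. Finally,

$$
t^{2\alpha\gamma}\big\|S(t)u_0-m\,t^{-\alpha d/\beta}Z(\cdot/t^{\alpha/\beta})\big\|^2
=\int|E_\alpha(-i|\xi|^\beta)|^2\,|\hat u_0(t^{-\alpha/\beta}\xi)-m|^2\,\frac{d\xi}{(2\pi)^d},
$$

which tends to zero by dominated convergence. This proves Theorem 3. ∎

The similarity variable $x/t^{\alpha/\beta}$ is the one used in Ref. [11]. For $m\ne0$, however, the amplitude selected by the evolution is $t^{-\alpha d/\beta}$, which decays faster than the factor $t^{-\alpha/a}$ in the ansatz there.

## VIII. Concluding Remarks

For every $\alpha<1$ and every power up to and including the critical one, all finite-mass solutions of Eq. (1) are global and tend to zero. The critical mass for collapse thus disappears as soon as memory is present, with no damping term added. Under (2), the leading long-time profile depends on the initial state only through its integral, and does not depend on $q$.

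We have not treated powers $a>2\beta/d$, waves on a nonzero background such as dark solitons, or boundary problems with a one-sided space derivative of order $\beta<2$. The last condition in (2) enters through the restriction $b<1-\alpha$ in Lemma 2. We do not know whether Theorem 3 holds without it.

## Appendix A: Local Solutions

We use the contraction method of Weissler [28]; see also [15,18]. By (7) and (8), for $0\le\nu<1-\sigma$,

$$
[S(t)u_0]_\nu\le Ct^{-\alpha\nu}\|u_0\|,\qquad
[w(t)]_\nu\le C\int_0^t(t-s)^{\alpha(1-\nu-\sigma)-1}W(s)^{a+1}\,ds. \tag{A1}
$$

Let $N(u)=\sup_{0<t\le T}t^{\alpha\sigma}\|u(t)\|_\ell$. Since $(a+1)\sigma<1$, Eq. (A1) gives

$$
t^{\alpha\nu}[w(t)]_\nu\le CT^{\alpha(1-\theta)}N(u)^{a+1}.
$$

The bound $|F(u)-F(v)|\le C(|u|+|v|)^a|u-v|$ likewise shows that the map (9) has Lipschitz constant at most $CT^{\alpha(1-\theta)}(N(u)+N(v))^a$ in the norm $N$.

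By density of $H^\beta$ in $L^2$, $N(S(\cdot)u_0)\to0$ as $T\to0$. For small $T$, the map is therefore a contraction on a small ball of functions in $C((0,T];L^\ell)$ with $t^{\alpha\sigma}W\to0$. This gives existence and uniqueness near $t=0$. Uniqueness persists at later times, because $W$ is locally bounded and the kernel in (A1) is integrable.

Equation (A1) and dominated convergence give $u\in C([0,T];L^2)\cap C((0,T];H^{\beta\nu})$, with $[u]_\nu=O(t^{-\alpha\nu})$ near zero. For each Fourier mode, (9) is the solution formula for the scalar Abel equation (10) [19]. This proves (10), with $f$ integrable near zero.

If $W$ is bounded near a finite time $T$, then

$$
S(t)u_0-iq\int_0^{\min(t,T)}R(t-s)F(u(s))\,ds
$$

is continuous in $L^2\cap L^\ell$ for all $t>0$. Take this as the known term in (9). On a bounded ball of $C([T,T+h];L^\ell)$, the remaining integral has size and Lipschitz constant $O(h^{\alpha(1-2\sigma)})$. A contraction for small $h$ extends the solution.

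## Appendix B: Proof of the Mass Law

Let $v=v_0+\mathcal J^\alpha f$ take values in a Hilbert space, and define $\mathcal L[v]$ as in (15). If $f\in C_c^\infty((0,T])$, then $v$ is $C^1$. Applying $\mathcal J^\alpha$ to the Hilbert-space form of (13) gives

$$
\|v(t)\|^2+\mathcal J^\alpha\mathcal L[v](t)=\|v_0\|^2+2\mathcal J^\alpha\big[\mathrm{Re}\langle f,v\rangle\big](t). \tag{B1}
$$

Now let $f$ be continuous on $(0,T]$, with $t^\alpha f(t)\to0$ as $t\to0$. Approximate it by $f_n\in C_c^\infty((0,T])$ in the norm $\sup t^\alpha\|f(t)\|$. Then $v_n\to v$ uniformly, and the right side of (B1) converges.

The quantity $(\mathcal J^\alpha\mathcal L[v](t))^{1/2}$ is a weighted $L^2$ norm of the increments $v(s)-v(s-\tau)$. Equation (B1) for $v_n-v_k$ shows that the increments of $v_n$ are Cauchy in this norm. Uniform convergence identifies their limit. So (B1) holds for $f$.

Apply (B1) to $v=P_{\le\Lambda}u$. This is allowed because $\|P_{\le\Lambda}f\|\le C_\Lambda(1+W^{a+1})=o(t^{-\alpha})$. We have

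$$
\mathrm{Re}\langle P_{\le\Lambda}f,P_{\le\Lambda}u\rangle=q\,\mathrm{Im}\langle F(u),P_{\le\Lambda}u\rangle .
$$

As $\Lambda\to\infty$, this tends to $q\,\mathrm{Im}\langle F(u),u\rangle=0$. On $(0,t]$ it is dominated by $CW^{a+1}[u]_\sigma\le Cs^{-\alpha\theta}$. Also $\mathcal L[P_{\le\Lambda}u]$ increases to $\mathcal L$. Dominated and monotone convergence give (16).

## Appendix C: Absence of Static States

Let $v\in H^{\beta/2}$ solve $Av+qF(v)=0$. We prove that $v=0$ by the Pohozaev identity [29,30]. A proof is included because $v$ is complex and no decay is assumed.

**Regularity.** Let $z=v(\cdot+h)-v$. Subtract the two equations and pair with $z$. For every $\Lambda>0$,

$$
[z]_{1/2}^2\le C\|v\|_\ell^a\|z\|_\ell^2\le C\Lambda^{2\sigma}\|P_{\le\Lambda}z\|^2+C\Lambda^{2\sigma-1}[z]_{1/2}^2 .
$$

For a fixed large $\Lambda$ the last term is absorbed. Then $[z]_{1/2}\le C\|P_{\le\Lambda}z\|\le C|h|$, so $v\in H^{1+\beta/2}$.

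**The identity.** The function $v$ is a critical point of the $C^1$ functional

$$
I(v)=\tfrac12[v]_{1/2}^2+\tfrac q\ell\|v\|_\ell^\ell
$$

on $H^{\beta/2}$. Let $\Phi_s$ be the flow of a smooth compactly supported vector field $Y$. By the regularity just proved, $s\mapsto v\circ\Phi_{-s}$ is differentiable in $H^{\beta/2}$. Hence the derivative of $I(v\circ\Phi_{-s})$ vanishes at $s=0$.

For $\beta<2$ we have $[v]_{1/2}^2=\iint d\mu$, where $d\mu=c_{d,\beta}|v(x)-v(x')|^2|x-x'|^{-d-\beta}dx\,dx'$. Changing variables before differentiating gives

$$
\frac12\iint\Big(\operatorname{div}Y(x)+\operatorname{div}Y(x')-(d+\beta)\frac{(Y(x)-Y(x'))\cdot(x-x')}{|x-x'|^2}\Big)d\mu+\frac q\ell\int|v|^\ell\operatorname{div}Y=0 .
$$

For $\beta=2$ the first term is replaced by

$$
\int\Big(\tfrac12|\nabla v|^2\operatorname{div}Y-\mathrm{Re}\sum_{j,k}\partial_jY_k\,\partial_jv\,\partial_k\bar v\Big).
$$

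Take $Y(x)=\chi(x/n)x$, where $\chi$ is a cutoff equal to one near the origin. These fields are uniformly Lipschitz, so dominated convergence as $n\to\infty$ gives

$$
\frac{d-\beta}2[v]_{1/2}^2+\frac{dq}\ell\|v\|_\ell^\ell=0 .
$$

Pairing the equation with $v$ gives $q\|v\|_\ell^\ell=-[v]_{1/2}^2$. Combining the two identities yields $\beta(\sigma-\frac12)[v]_{1/2}^2=0$. Since $\sigma<1/2$, we conclude that $v=0$.

## References

1. R. T. Glassey, J. Math. Phys. **18**, 1794 (1977).
2. M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).
3. N. U. C. Nguyen and V. D. Dinh, arXiv:2611.22003.
4. M. Darwich, arXiv:1101.2763.
5. M. Darwich and L. Molinet, arXiv:1511.08577.
6. P. Antonelli, R. Carles and C. Sparber, arXiv:1303.3033.
7. N. Laskin, Phys. Rev. E **66**, 056108 (2002).
8. B. N. N. Achar, B. T. Yale and J. W. Hanneken, Adv. Math. Phys. **2013**, 290216 (2013).
9. M. Naber, J. Math. Phys. **45**, 3339 (2004).
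10. R. Grande, SIAM J. Math. Anal. **51**, 4172 (2019).
11. M. Nattagh Najafi and F. Foroughirad, *Fractional Nonlinear Schrodinger Equation Revisited*, arXiv:2505.19202.
12. V. E. Tarasov, Commun. Nonlinear Sci. Numer. Simul. **18**, 2945 (2013).
13. C.-S. Liu, arXiv:1611.05099.
14. J. Cresson and A. Szafrańska, arXiv:1607.02571.
15. X. Su, S. Zhao and M. Li, arXiv:1901.00394.
16. Y. Z. Yang and Y. Zhou, arXiv:2507.04411.
17. S. E. Chorfi, F. Et-tahri, L. Maniar and M. Yamamoto, arXiv:2603.16726.
18. M. He, N. Deng and L. Zhang, arXiv:2311.16636.
19. I. Podlubny, *Fractional Differential Equations* (Academic Press, 1999).
20. R. Zacher, Funkcial. Ekvac. **52**, 1 (2009).
21. A. A. Alikhanov, Differ. Equ. **46**, 660 (2010).
22. S. G. Samko, A. A. Kilbas and O. I. Marichev, *Fractional Integrals and Derivatives* (Gordon and Breach, 1993).
23. Y. Giga and R. V. Kohn, Commun. Pure Appl. Math. **38**, 297 (1985); Indiana Univ. Math. J. **36**, 1 (1987).
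24. P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 223 (1984).
25. B. Muckenhoupt, Trans. Amer. Math. Soc. **165**, 207 (1972).
26. V. Vergara and R. Zacher, SIAM J. Math. Anal. **47**, 210 (2015).
27. L. I. Ignat, arXiv:2611.07185.
28. F. B. Weissler, Indiana Univ. Math. J. **29**, 79 (1980).
29. S. I. Pohozaev, Soviet Math. Dokl. **6**, 1408 (1965).
30. X. Ros-Oton and J. Serra, Arch. Ration. Mech. Anal. **213**, 587 (2014).
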